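\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\l{\lambda}\def\s{\sigma}\def\t{\tau}\def\p{\psi}\def\vp{\varphi}
\def\ve{\varepsilon}\def\z{\zeta}\def\La{\Lambda}\def\iy{\infty}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\cF{\mathcal F}\def\cP{\mathcal P}
\def\wh{\widehat}\def\cv{\circledast}\def\no{\noindent}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}

\title{The inverse Sturm--Liouville problem with mixed boundary conditions
in the full range of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\no Let $H\p=-\p''+q\p$ on $[0,1]$ with $\p(0)=0$, $\p'(1)+b\p(1)=0$, and let $\s$ be the
primitive of $q$ with $\s(1)=-b$. We read the eigenvalues and norming constants of $H$ as the
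Fourier coefficients of one function $\cF(\s)$. In a Banach space of the Besov or
Triebel--Lizorkin scale, $\cF$ is a real-analytic isomorphism onto an explicit convex set if and
only if the space lies in $L^2$. The isomorphism also holds for bounded, continuous and measure
potentials, and $\cF^{\pm1}$ preserve real-analyticity and the Gevrey classes. Finally, we
determine exactly when the known series for $b$ converges.
\end{abstract}

\section{Introduction and main results}

We study the boundary value problem
$$
-\p''+q\p=\l\p,\quad x\in[0,1],\qquad \p(0)=0,\quad \p'(1)+b\p(1)=0,
$$
with real $q$ and $b$. Its spectral data are the eigenvalues $\l_0<\l_1<\dots$ and the norming
constants $\nu_n=\log|\p_n(1)/\p_n'(0)|$, where $\p_n$ are the normalized eigenfunctions. We ask
which data come from a given class of potentials.

For $q\in L^2$ the answer was found by Chelkak and Korotyaev \cite{CK}, by the method of
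\cite{PT}. Put $k_n=\pi(n+\frac12)$ and write $\l_n=k_n^2+\varkappa+\mu_n$, where
$\varkappa=\int_0^1q+2b$. Their theorem has two parts.

\smallskip
\no{\it (A) The map $(q;b)\mapsto(\varkappa;\{\mu_n\};\{k_n(\nu_n+\log k_n)\})$ is a
real-analytic isomorphism from $L^2\times\R$ onto the part of $\R\times\ell^2\times\ell^2$ where
the $\l_n$ strictly increase.

\no(B) $b=\sum_{n\ge0}(2-e^{\nu_n}/|\dot w(\l_n)|)$, where $w$ is the characteristic function and
$\dot w=dw/d\l$.}
\smallskip

Other classes have been treated mostly for the Dirichlet problem or for two spectra. Levitan and
Gasymov \cite{LG} describe $W^{m,1}$ potentials through the Gelfand--Levitan kernel. The Hilbert
scale $q\in W^{s,2}$, $s\ge-1$, including analyticity and uniform stability, is covered by
Hryniv and Mykytyuk \cite{HM1,HM2}, Savchuk and Shkalikov \cite{SS2} and Hryniv \cite{H}.
Chelkak \cite{C} proves bijectivity for $q\in L^p$, $1\le p<\iy$, and points out that his scheme
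can be used for other spaces. Recently Zhao, Qi and Chen \cite{ZQC} characterized the Dirichlet
spectra of even measures. They also proved Lipschitz stability in $L^2$ on $L^1$-bounded sets of
even potentials, and asked which topology on the data gives stability in total variation.

Our aim is one theorem for the whole range of smoothness and integrability. We replace $(q;b)$ by
$$
\s(x)=-b-\int_x^1q(t)\,dt .
$$
Following \cite{SS1}, put $y^{[1]}=y'-\s y$. The problem then becomes
\begin{equation}\label{sys}
y'=\s y+y^{[1]},\qquad (y^{[1]})'=-(\s^2+\l)y-\s y^{[1]},
\end{equation}
with $y(0)=y^{[1]}(1)=0$, and this makes sense for every $\s\in L^2$. Let $\vp(x,\l)$ be the
solution with $\vp(0)=0$, $\vp^{[1]}(0)=1$. Then $w(\l)=\vp^{[1]}(1,\l)$ and
$\nu_n=\log[(-1)^n\vp(1,\l_n)]$.

The functions $\sqrt2\cos2k_nx$, $\sqrt2\sin2k_nx$, $n\ge0$, form an orthonormal basis of
$L^2(0,1)$. We define $f=\cF(\s)$ by
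\begin{equation}\label{def}
\l_n=k_n^2-2k_n\int_0^1f\sin2k_nx\,dx,\qquad \nu_n=-\log k_n-\int_0^1f\cos2k_nx\,dx .
\end{equation}
Let $U$ be the open convex set of those $f\in L^2$ for which the numbers $\l_n$ in \eqref{def}
strictly increase. If $f'$ is a function or a measure, then \eqref{def} reads
$$
\l_n=k_n^2-f(0)-f(1)-\int_0^1f'\cos2k_nx\,dx,\qquad
\nu_n=-\log k_n+\frac1{2k_n}\int_0^1f'\sin2k_nx\,dx .
$$
So (A) says that $\cF$ is a real-analytic isomorphism from $W^{1,2}$ onto $U\cap W^{1,2}$.

All spaces are taken on $[0,1]$ unless stated otherwise, and inclusions of Banach spaces are
continuous. Put $\La^s_p=W^{s,p}$ for integer $s\ge0$ and $\La^s_p=B^s_{p,\iy}$ for noninteger
$s>0$. Let $A(\R)$ be the space of Fourier transforms of $L^1(\R)$ functions, and let $A$ be its
restriction to $[0,1]$. Put $s^*=s+\min(s,1)$. We call the following pairs $(X,Y)$
\emph{admissible}:
$$
{\rm(a)}\ (L^2,\,A+W^{1,1}),\qquad {\rm(b)}\ (L^4,\,A),\qquad
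{\rm(c)}\ (\La^s_p\cap L^2,\ \La^{s^*}_p\cap C),
$$
where $1\le p\le\iy$, $s>0$, $s\ne\frac12$. Given a logarithmically convex sequence
$1=m_0\le m_1\le\dots$, put $M_j=j!\,m_j$. The class $C\{M\}$ consists of the $u\in C^\iy[0,1]$
with $\|u^{(j)}\|_\iy\le K^{j+1}M_j$ for some $K$ and all $j$.

\begin{theorem}\label{main}
(i) For every admissible pair, $\cF$ is a bijection from $X$ onto $U\cap X$, and the maps
$$
\cF-I:X\to Y,\qquad \cF^{-1}-I:U\cap X\to Y
$$
are real-analytic. Hence $\cF$ is a real-analytic isomorphism from $Z$ onto $U\cap Z$ for every
Banach space $Z$ with $Y\subset Z\subset X$.

\no(ii) $\cF$ is a bijection from $C\{M\}$ onto $U\cap C\{M\}$. In particular, $q$ is
real-analytic (or Gevrey) on $[0,1]$ if and only if $\cF(\s)$ is.

\no(iii) For every $\s\in L^2$,
\begin{equation}\label{id}
\sum_{n<N}\Big(2-\frac{e^{\nu_n}}{|\dot w(\l_n)|}\Big)
=-\frac2\pi\int_0^1\s(1-y)\frac{\sin2\pi Ny}{y}\,dy+o(1),\qquad N\to\iy .
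\end{equation}
\end{theorem}

\no{\it Remarks.} i) No structure is required of $Z$. For instance, $q$ may run through any Banach
space between $W^{1,1}$ and $L^1$, such as $L^\iy$, $C$, $BMO$ or any rearrangement-invariant
space. Part (i) also covers finite measures ($Z=BV$), all $W^{k,p}$, $C^k$ and H\"older classes,
and every $Z$ between $C$ and $L^2$. The exponent $s^*$ cannot be increased (end of Sect.~4).

\no ii) By (iii), identity (B) holds exactly when the Dirichlet integral in \eqref{id} converges
to $\s(1)$. So it holds for all finite measures $q$ on $(0,1)$, by Jordan's test, and it fails for
some continuous $\s$. For identities of type (B) with $q\in L^1$, see \cite{G}.

\no iii) For periodic potentials, counterparts of (ii) in terms of gap lengths are known
\cite{Tr,DM}. We know of no earlier result of this kind for separated boundary conditions.

\smallskip
In the classical scales the range given by Theorem \ref{main} is exact.

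\begin{corollary}\label{range}
Let $Z=B^s_{p,r}$ or $Z=F^s_{p,r}$, where $s\in\R$ and $1\le p,r\le\iy$ ($p<\iy$ for $F^s_{p,r}$).
If $Z\subset L^2$, then $\cF$ is a real-analytic isomorphism from $Z$ onto $U\cap Z$. If
$Z\not\subset L^2$, then $\l_0$ is unbounded below on the smooth functions in every ball of $Z$
centered at $0$, so that even $\l_0$ has no continuous extension to $Z$.
\end{corollary}

The first case contains all $s>\max(0,\frac1p-\frac12)$, and also every limiting space that lies
in $L^2$. We also obtain uniform stability.

\begin{corollary}\label{stab}
Let $Y\subset Z\subset X$ be as in Theorem \ref{main}, and let $E$ be precompact in $X$. Then there
is $C$ such that, for all $\s_1,\s_2\in E$,
$$
C^{-1}\|\s_1-\s_2\|_Z\le\|\cF(\s_1)-\cF(\s_2)\|_Z\le C\|\s_1-\s_2\|_Z .
$$
If the embedding $Z\subset X$ is compact and $\delta>0$, one can take for $E$ the set where
$\|\cF(\s)\|_Z\le\delta^{-1}$ and $\l_{n+1}-\l_n\ge\delta$ for all $n$.
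\end{corollary}

For example, $E$ can be a ball of $BV$, and $Z$ can be $W^{1,2}$ or $BV$ (take $s=0.9$, $p=1$).
With the Appendix, this extends the stability theorem of \cite{ZQC} to non-even measures, when the
norming constants are added to the data. It also gives a norm in which the data control the total
variation. We do not treat exponents $p<1$, Robin conditions at both ends, or Lipschitz bounds on
balls of the limiting spaces (for $L^2$, see \cite{H}).

Several ideas come from earlier work. For $p=2$, smoothing with the exponent $s^*$ and the
resulting bootstrap are due to Savchuk and Shkalikov \cite{SS2}. Convolution algebras were applied
to zeros of characteristic functions in \cite{HM3}. We also use the Miura substitution
(see \cite{KPST}), the usual multilinear expansion for Dirac systems, and finite changes of the
data as in \cite{PT,CK}. The main new ingredients are the estimates drawn from Lemma \ref{str},
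which hold for all $p$, and bounds uniform in the order of differentiation, which give (ii).

In Sect.~2 we represent the characteristic functions and prove \eqref{id}. Sect.~3 contains the
smoothing estimates and the local theory. The remaining statements are proved in Sect.~4. The
Appendix transfers the results to the Dirichlet problem.

\section{Preliminaries and proof of identity (\ref{id})}

Solutions of \eqref{sys} with fixed initial data are entire functions of $(\l,\s)$ with values in
$W^{1,1}$. For real $\s$, the $\l_n$ are the eigenvalues of the form $\int_0^1(y'^2-2\s yy')$ on
$\{y\in W^{1,2}:y(0)=0\}$, and they depend continuously on $\s$ (see \cite{SS1}). At an eigenvalue
we have $\|\vp\|_2^2=-\vp(1)\dot w$. So the zeros of $w$ are simple, $\vp(1,\l_n)$ keeps the sign
$(-1)^n$ that it has at $\s=0$, and each $\l_n$, $\nu_n$ is real-analytic on $L^2$. Adding $t$ to
$q$ shifts the $\l_n$ by $t$ and preserves the $\nu_n$, that is,
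\begin{equation}\label{shift}
\cF(\s+t(x-1))=\cF(\s)-t/2 .
\end{equation}

Put $\wh u(k)=\int_0^1u(x)e^{2ikx}dx$ and $Ru(x)=u(1-x)$. For $u,\t\in L^1$ define
$T_n(u,\t)\in L^1$ by
$$
\int_0^1T_n(u,\t)\phi\,dx=\int_{1>t_1>\dots>t_n>0}u(t_1)\t(t_2)\cdots\t(t_n)\,
\phi(t_1-t_2+\dots\pm t_n)\,dt .
$$
Then $T_1=u$ and $\|T_n\|_1\le\|u\|_1\|\t\|_1^{n-1}/(n-1)!$. Put
$$
V_\t u=\sum_{n\ge2}(-1)^{n-1}T_n(u,\t),\qquad g=\t+V_\t\t .
$$

\begin{lemma}\label{dirac}
Let $\s_0\in L^2$ be real and $c>-\l_0(\s_0)$. On a complex $L^2$-neighborhood of $\s_0$ there is a
holomorphic map $\s\mapsto v\in W^{1,1}$ such that, with $\t=\s+v$ and $\l=k^2-c$,
\begin{gather}
v(x)=\int_x^1(\t^2-c)\,dt,\label{miura}\\
w(\l)\pm ik\vp(1,\l)=e^{\pm ik}\big(1-\wh g(\mp k)\big).\label{rep}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi$ solve \eqref{sys} with $\l=-c$, $\xi(1)=1$, $\xi^{[1]}(1)=0$. If $\s=\s_0$ and
$\xi(x_0)=0$, then $\xi1_{[x_0,1]}$ has Rayleigh quotient $-c<\l_0$, which is impossible. Hence
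$\xi$ has no zeros for $\s$ near $\s_0$. The function $v=\xi^{[1]}/\xi$ satisfies
$v'=c-(\s+v)^2$ and $v(1)=0$, which is \eqref{miura}.

For $y=\vp^{[1]}-v\vp$ we get $\vp'=\t\vp+y$ and $y'=-k^2\vp-\t y$. So the functions
$a_\pm=e^{\mp ikx}(y\pm ik\vp)$ satisfy
$$
a_\pm'=-\t e^{\mp2ikx}a_\mp,\qquad a_\pm(0)=1 .
$$
Iteration gives $a_\pm(1)=1-\wh g(\mp k)$. It remains to note that $y(1)=w$.
\end{proof}

\begin{lemma}\label{str}
(i) Extend $u$, $\t$, $T_n$ by zero. Then $T_2=u*\t(-\,\cdot)$ on $(0,\iy)$. For $n\ge3$, the
function $T_n$ is an integral of translates of convolutions $(u1_I)*(\t1_J)$, where $I,J$ are
intervals, against a measure of total variation at most $\|\t\|_1^{n-2}/(n-2)!$.

\no(ii) If $u\in W^{1,1}$ and $P(x)=\int_x^1u\t$, then on $(0,1)$
\begin{equation}\label{der}
(V_\t u)'=V_\t u'+u(1)Rg+(I+V_\t)(\t P).
\end{equation}
\end{lemma}

\begin{proof}
(i) The case $n=2$ is the definition. For $n\ge3$ fix all variables except $t_1$ and $t_3$. These
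two then run independently through $I=(t_2,1)$ and $J=(t_4,t_2)$, where $t_4=0$ if $n=3$, and they
enter $\phi$ through $t_1+t_3$. The other $n-2$ variables remain ordered, which gives the
factorial.

(ii) Test against $\phi'$, where $\phi\in C_0^\iy(0,1)$, and integrate by parts in
$t_1\in(t_2,1)$. This gives
$$
T_n(u,\t)'=T_n(u',\t)-u(1)RT_{n-1}(\t,\t)+T_{n-2}(\t P,\t).
$$
For $n=2$ the last term is absent, since $\phi(0)=0$. Multiply by $(-1)^{n-1}$ and sum.
\end{proof}

Since $L^2*L^2\subset A(\R)$, part (i) shows that for $u,\t\in L^2$ there is a compactly supported
function $\widetilde V$ with
\begin{equation}\label{wiener}
\widetilde V=V_\t u\ \text{on }(0,1),\quad \widetilde V=0\ \text{on }[1,\iy),\quad
\|\widetilde V\|_{A(\R)}\le Ce^{\|\t\|_1}\|u\|_2\|\t\|_2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main} (iii)]
Apply Lemma \ref{dirac} with $\s_0=\s$ and write $w=w(k^2-c)$. Put
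$$
\ve(k)=e^{-|\Im k|}\max_\pm|e^{\mp ik}\wh g(\pm k)|,\qquad S(k)=\int_0^1g\sin2kx\,dx .
$$
Then $\ve(k)\to0$ as $|k|\to\iy$. Also $|S|\le\ve e^{2|\Im k|}$ and, by \eqref{rep},
$|w-\cos k|\le\ve e^{|\Im k|}$. On the circle $\Gamma_N=\{|k|=\pi N\}$ we have
$4|\cos k|\ge e^{|\Im k|}$. By Rouch\'e's theorem, for large $N$,
\begin{equation}\label{count}
\text{the zeros of $w$ inside $\Gamma_N$ are }\pm\sqrt{\l_n+c},\quad 0\le n<N .
\end{equation}
From \eqref{rep} we also get
$$
\frac{k\vp(1,k^2-c)}{w}-\tan k=\frac{S(k)}{w\cos k}=\frac{S(k)}{\cos^2k}+O(\ve^2(k)),
\qquad k\in\Gamma_N .
$$
In each half-plane, $\ve$ is the maximum of the moduli of two Hardy class $H^2$ functions of norm
$C\|g\|_2$. Arc length on a semicircle is a Carleson measure with an absolute constant, so
$\int_{\Gamma_N}\ve^2|dk|\le C\|g\|_2^2$. For $g\in C^1$ this integral is $O(1/N)$. By density it
tends to $0$ for every $g\in L^2$.

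Now integrate over $\Gamma_N$. The first term on the left has residue
$-\frac12e^{\nu_n}/|\dot w(\l_n)|$ at $\pm\sqrt{\l_n+c}$. At $\pm k_n$ the residue of $\tan k$ is
$-1$, and that of $S/\cos^2k$ is $S'(k_n)$. Hence the left side of \eqref{id} equals
$$
2\sum_{n<N}S'(k_n)+o(1)=\int_0^1g(x)\frac{2x\sin2\pi Nx}{\sin\pi x}\,dx+o(1)=-D_N(g)+o(1),
$$
where $D_N(u)=\frac2\pi\int_0^1u(1-y)y^{-1}\sin2\pi Ny\,dy$. In the last step we used the
Riemann--Lebesgue lemma.

Finally, $g-\s=v+V_\t\t$. Jordan's test gives $D_N(v)\to v(1)=0$. By \eqref{wiener},
$D_N(V_\t\t)$ is, up to $o(1)$, twice a partial Fourier integral of $\widetilde V$ at the point
$1$. So it tends to $2\widetilde V(1)=0$.
\end{proof}

\section{Smoothing, analyticity and local isomorphism}

We use the following standard facts (see \cite{BL,T}):
\begin{itemize}
\item $(\La^{s_0}_p,\La^{s_1}_p)_{\theta,\iy}=B^{(1-\theta)s_0+\theta s_1}_{p,\iy}$ for
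$s_0\ne s_1$, and $u\in\La^{s+1}_p$ if and only if $u,u'\in\La^s_p$.
\item $\La^s_p$ is an algebra for $s\ge1$, and $W^{1,p}\cdot\La^s_p\subset\La^s_p$ for $s\le1$.
\item $W^{1,r}\subset B^{1-1/r+1/p}_{p,\iy}$ for $r\le p$.
\item In case (c) the embedding $Y\subset X$ is compact.
\end{itemize}
Spaces are complexified when we speak of holomorphic maps. A map that is holomorphic with values
in $L^1$ and locally bounded in $Y$ is holomorphic with values in $Y$ \cite[Theorem 3.1]{AN}. So it
will suffice to prove local bounds. Throughout, $(X,Y)$ is an admissible pair.

\begin{lemma}\label{vlem}
If $\s_0\in X$, then $\s\mapsto v$ is holomorphic from a neighborhood of $\s_0$ in $X$ to $Y$.
\end{lemma}

\begin{proof}
Case (a) is Lemma \ref{dirac}. In case (b), $\t\in L^4$ and $v\in W^{1,2}\subset A$. For (c) we
first show that
\begin{equation}\label{prod}
\t\in\La^s_p\cap L^2\quad\Longrightarrow\quad \int_x^1\t^2\in\La^{s^*}_p,
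\end{equation}
with a bound on bounded sets. For $s\ge1$ this is the algebra property. For $2s\le1/p$ it follows
from $W^{1,1}\subset B^{1/p}_{p,\iy}$.

Let $1/p<2s<2$. Extend $\t$ to $\R$ and take its Littlewood--Paley decomposition $\t=\sum\t_j$, so
that $\|\t_j\|_p\le C2^{-js}$. By Bernstein's inequality, $\|\t_j\|_\iy\le C2^{j(1-s)}$ and
$\|\t_j\|_{2p}\le C2^{j(1/(2p)-s)}$. The products $\t_j\sum_{i\le j-3}\t_i$ have spectra in dyadic
annuli and $L^p$ norms $O(2^{j(1-2s)})$. Their sum therefore lies in $B^{2s-1}_{p,\iy}$. The
products $\t_i\t_j$, $|i-j|\le2$, have spectra in dyadic balls and $L^p$ norms
$O(2^{-j(2s-1/p)})$. Since $2s>1/p$, their sum lies in
$B^{2s-1/p}_{p,\iy}\subset B^{2s-1}_{p,\iy}$. This proves \eqref{prod}.

Now let $\s\in X$. Then $\t\in L^p\cap L^2$, so $v\in W^{1,\max(1,p/2)}\subset\La^t_p$ for every
$t<\frac12$. Choose exponents different from $\frac12$ with
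\begin{equation}\label{chain}
0<t_0<t_1<\dots<t_m=s,\qquad t_0<\tfrac12,\qquad t_{j+1}\le t_j^* .
\end{equation}
Then $\t=\s+v\in\La^{t_0}_p$. By \eqref{miura} and \eqref{prod}, $\t\in\La_p^{t_j}$ implies
$v\in\La_p^{t_j^*}$, and hence $\t\in\La_p^{t_{j+1}}$. At the last step we get $v\in Y$. All the
bounds are locally uniform.
\end{proof}

Introduce the antiperiodic convolution
\begin{equation}\label{conv}
(u\cv h)(x)=\int_0^xu(x-t)h(t)\,dt-\int_x^1u(1+x-t)h(t)\,dt .
\end{equation}
It satisfies $\wh{u\cv h}(k_n)=\wh u(k_n)\wh h(k_n)$ for all $n\in\Z$.

\begin{lemma}\label{Vlem}
(i) $\|V_\t u\|_Y\le C\|u\|_X$, where $C$ is bounded on bounded sets of $\t\in X$.

\no(ii) $\|u\cv h\|_Y\le C\|u\|_X\|h\|_X$. The spectral radius of the operator $u\mapsto u\cv h$
in $X$ is at most $\|h\|_2$.
\end{lemma}

\begin{proof}
(i) Cases (a), (b) and the bound in $C$ follow from \eqref{wiener}. In case (c) put
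$\gamma=\min(s,1)$ and $V=V_\t$.

The map $\t\mapsto(u1_I)*(\t1_J)$ acts from $L^1$ to $L^p(\R)$ and from $W^{1,1}$ to
$W^{1,p}(\R)$. Both norms are at most $C\|u\|_p$, uniformly in $I,J$, because $(\t1_J)'$ is a
measure of variation at most $C\|\t\|_{W^{1,1}}$. By interpolation this map acts from
$\La^\gamma_1$ to $\La^\gamma_p(\R)$. The same holds for $u*\t(-\,\cdot)$. Lemma \ref{str} (i) and
Minkowski's inequality now give
$$
V:L^p\to\La^\gamma_p .
$$
In particular, $g\in\La^\gamma_p$ and $I+V$ is bounded in $\La^\gamma_p$.

If $u\in W^{1,p}$, then $P\in W^{1,p}$ and $\t P\in\La_p^\gamma$. So \eqref{der} gives
$V:W^{1,p}\to\La_p^{1+\gamma}$. By interpolation, $V:\La^t_p\to B^{t+\gamma}_{p,\iy}$ for $0<t<1$.
This settles the case $s\le1$.

For $s>1$ we now have $V:\La^t_p\to\La^{t+1}_p$ for $0\le t\le1$. Let $1<t\le s$, and suppose that
$V:\La_p^{t-1}\to\La_p^t$. Then $g\in\La^t_p$, and $I+V$ is bounded in the algebra $\La^t_p$. For
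$u\in\La^t_p$ all terms on the right of \eqref{der} lie in $\La^t_p$, so
$V:\La_p^t\to\La_p^{t+1}$. After finitely many steps we reach $t=s$.

(ii) We have $T_2(u,h)=-\frac d{dz}V_{zh}u|_{z=0}$. By (i) and Cauchy's estimate,
$T_2:X\times X\to Y$ is bounded. The first claim follows from
$$
u\cv h=RT_2(Ru,h)-T_2(u,Rh).
$$
In cases (a) and (b), the norm of $u\mapsto u\cv h$ in $X$ is at most $\|h\|_1$. In case (c) this
operator is compact. Its nonzero spectrum then consists of eigenvalues, and each of them is one of
the numbers $\wh h(k_n)$.
\end{proof}

\begin{theorem}[Smoothing]\label{smooth}
The map $\cF-I:X\to Y$ is real-analytic.
\end{theorem}

\begin{proof}
Fix a real $\s_0\in X$, and let $c,\t,g$ be as in Lemma \ref{dirac}. By Lemmas \ref{vlem} and
\ref{Vlem}, $g-\s=v+V_\t\t$ is holomorphic near $\s_0$ with values in $Y$. It remains to treat
$f-g$, where $f=\cF(\s)$.

For $|z|\le1$ put
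$$
h_1=e^{2izx}g,\quad h_2=-R(e^{-2izx}g),\quad h_3=\partial_zh_1,\quad h_4=\partial_zh_2,\quad h_5=-i .
$$
For $n\in\Z$ let $\z_j=\wh h_j(k_n)$. Thus $\z_1=\wh g(k_n+z)$, $\z_2=\wh g(-k_n-z)$ and
$\z_5=1/k_n$. Let $\Pi$ be the orthogonal projection onto the harmonics $e^{2ik_nx}$ with
$|k_n|>\pi N$. Take $N$ so large that $\|\Pi h_j\|_2<\frac1{40}$ for all $j,z$ and all $\s$ near
$\s_0$. From now on $|k_n|>\pi N$.

By \eqref{rep},
$$
2w((k_n+z)^2-c)=i(-1)^nD,\qquad D=e^{iz}(1-\z_2)-e^{-iz}(1-\z_1).
$$
Since $|\sin z|>0.8$ on $|z|=1$, the function $D$ has exactly one zero $\rho_n$ in $|z|<1$. Put
$\l_{-1-n}=\l_n$ and $\nu_{-1-n}=\nu_n$. For real $\s$ we have $(k_n+\rho_n)^2-c=\l_n$. Indeed, at
$\s_0$ this follows from \eqref{count} if $N$ is large, and it persists nearby by continuity,
because the eigenvalues are simple. At $z=\rho_n$, formula \eqref{rep} gives
$$
|k_n|e^{\nu_n}(1+\rho_n/k_n)=e^{-i\rho_n}(1-\z_1).
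$$
By \eqref{def}, $\wh f(k_n)=-\nu_n-\log|k_n|-i(\l_n-k_n^2)/(2k_n)$. Hence $\wh f(k_n)$ is the value
at $z=\rho_n$ of the square bracket in
\begin{equation}\label{Psi}
\Psi(z,\z)=\Big[-\log(1-\z_1)+\log(1+z\z_5)-\tfrac i2(z^2-c)\z_5\Big]\frac{D'}{D}.
\end{equation}
Here $D'=dD/dz$ is expressed through $z,\z_1,\dots,\z_4$. In other words,
$\wh f(k_n)=\frac1{2\pi i}\oint_{|z|=1}\Psi\,dz$.

For $|z|=1$ the function $\Psi$ is bounded and holomorphic in the polydisc $|\z_j|\le\frac1{10}$,
and it vanishes at $\z=0$. So
$$
\Psi=\sum_{|m|\ge1}\Psi_m(z)\z^m,\qquad |\Psi_m|\le C_110^{|m|},
$$
where $C_1$ depends only on $c$. The linear part is $(\z_1+(z-\frac i2(z^2-c))\z_5)\cot z$. Its
contribution is $\wh g(k_n)+ic/(2k_n)$, which is the Fourier coefficient of $g+c/2$. Therefore
\begin{equation}\label{series}
f=g+\frac c2+p_N+\frac1{2\pi i}\oint_{|z|=1}\sum_{|m|\ge2}\Psi_m(z)(\Pi h)^{\cv m}\,dz .
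\end{equation}
Here $(\Pi h)^{\cv m}$ is the convolution monomial in $\Pi h_1,\dots,\Pi h_5$. The term $p_N$ is a
combination of the harmonics with $|k_n|<\pi N$, and its coefficients are holomorphic near $\s_0$.

It remains to check convergence in $Y$. Let $L_j$ be the operator of convolution with $\Pi h_j$ in
$X$. By Lemma \ref{Vlem}, it depends continuously on $(z,\s)$ and has spectral radius less than
$\frac1{40}$. By compactness, its resolvent is bounded on the circle of radius $\frac1{20}$,
uniformly for $|z|=1$ and $\s$ near $\s_0$ in $X$. Hence $\|L_j^l\|\le C20^{-l}$. Applying
$X\cv X\subset Y$ to the last convolution, we get $\|(\Pi h)^{\cv m}\|_Y\le C20^{-|m|}$. So
\eqref{series} converges uniformly in $Y$, and $f-g$ extends holomorphically.
\end{proof}

Let $\cP$ be the linear span of $1$ and the functions $\cos2k_nx$, $\sin2k_nx$.

\begin{theorem}[Local Isomorphism]\label{local}
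For every $\s\in X$ the operator $d_\s\cF$ is invertible in $X$. For each $u\in\cP$ the map
$\s\mapsto(d_\s\cF)^{-1}u$ is continuous from $L^2$ to $W^{1,2}$.
\end{theorem}

\begin{proof}
Let $\vartheta$ solve \eqref{sys} with $\vartheta(0)=1$, $\vartheta^{[1]}(0)=0$. At $\l=\l_n$ put
$\omega_n=\vp\vartheta-\p_n^2\int_0^1\vp\vartheta$. Both $\p_n^2$ and $\omega_n$ are continuous
functions of $\s\in L^2$ with values in $W^{1,2}$.

For $q\in L^2$, Lemmas 3.2 and 3.5 of \cite{CK} state the following. The variation
$(2(\p_n^2)';-\p_n^2(1))$ of $(q;b)$ moves $\nu_n$ with unit speed and, to first order, fixes all
other data. The variation $(-2\omega_n';\omega_n(1))$ does the same for $\l_n$. In terms of $\s$,
\begin{equation}\label{bio}
d_\s\cF\big(2\p_n^2-\p_n^2(1)\big)=-2\cos2k_nx,\qquad
d_\s\cF\big(\omega_n(1)-2\omega_n\big)=-\frac{\sin2k_nx}{k_n}.
\end{equation}
By continuity, \eqref{bio} holds for all $\s\in L^2$. So $d_\s\cF$ has dense range in $L^2$.

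By Theorem \ref{smooth}, $d_\s\cF-I$ is bounded from $L^2$ to $C$, and is therefore a
Hilbert--Schmidt operator in $L^2$. Hence $d_\s\cF$ is invertible in $L^2$, and then in $L^4$. In
case (c), $d_\s\cF$ is injective and $d_\s\cF-I$ is compact in $X$, so $d_\s\cF$ is again
invertible. The last claim follows from \eqref{bio} and \eqref{shift}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollaries \ref{range}, \ref{stab}}

\begin{lemma}\label{reg}
If $\s\in L^2$ and $f=\cF(\s)\in X$, then $\s\in X$.
\end{lemma}

\begin{proof}
In cases (a) and (b) it is enough to note that $f-\s\in C$. In case (c) take the exponents
\eqref{chain} with $t_0<s$, and put $X_0=\La^{t_0}_p\cap L^2$.

Smooth functions are dense in $X$ for the norm of $X_0$. The same is true of $\cP$. Indeed, after
subtracting a constant, a smooth function has a Lipschitz antiperiodic extension, whose Fej\'er
means converge in $C^{1/2}\subset X_0$.

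By Theorem \ref{local}, $\cF$ maps an $L^2$-neighborhood $O$ of $\s$ diffeomorphically onto a ball
centered at $f$. Let $G$ be the inverse map, and take a smooth $\s_1\in O$. Then $\cF(\s_1)\in X$,
and $\cF$ is a local isomorphism of $X_0$ at $\s_1$. So we can choose $u\in\cP$ with $f-u$ so close
to $\cF(\s_1)$ in $X_0$ that $f-u=\cF(\s_2)$ for some $\s_2\in O\cap X_0$. By Theorem \ref{local},
$$
\s-\s_2=\int_0^1\big(d_{G(f-\theta u)}\cF\big)^{-1}u\,d\theta\in W^{1,2}\subset X_0 .
$$
Thus $\s\in X_0$. By Theorem \ref{smooth}, $\s\in\La_p^{t_j}$ implies $f-\s\in\La_p^{t_j^*}$, and
hence $\s\in\La_p^{t_{j+1}}$. We arrive at $\s\in X$.
\end{proof}

\begin{lemma}\label{bij}
$\cF$ is a bijection from $L^2$ onto $U$.
\end{lemma}

\begin{proof}
The map $\cF$ is open by Theorem \ref{local}. If two points had the same image, then some nearby
$f\in W^{1,2}$ would have two preimages. Both would lie in $W^{1,2}$ by Lemma \ref{reg}, contrary
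to (A).

To prove that $\cF$ is onto, we follow the scheme of \cite{CK} and use two known results. The first
is the two spectra theorem (\cite{HM1}; see also \cite[Sect.~2.3]{H}):

{\it If $1\le\l_0<\l_0'<\l_1<\l_1'<\dots$, and the sequences $\sqrt{\l_n}-k_n$ and
$\sqrt{\l_n'}-\pi(n+1)$ belong to $\ell^2$, then $\{\l_n\}$ and $\{\l_n'\}$ are the mixed and the
Dirichlet spectra of some real $\s\in L^2$.}

The second is \cite[Lemma 4.2]{CK}. In our notation it says that, for $t\in\R$, passing from $\s$ to
\begin{equation}\label{flow}
\s+(e^t-1)\Big(\frac{2\p_n^2}{\eta}-\p_n^2(1)\Big),\qquad \eta=1+(e^t-1)\int_x^1\p_n^2,
\end{equation}
adds $t$ to $\nu_n$ and preserves all other data. It is proved there for $\s\in W^{1,2}$, and it
extends to $L^2$ by continuity.

Let $f\in U$, and let $\l_n$ be given by \eqref{def}. By \eqref{shift} we may assume $\l_0\ge1$.
Taking $2\sqrt{\l_n'}=\sqrt{\l_n}+\sqrt{\l_{n+1}}$, we find $f_1\in\cF(L^2)$ with the same sine
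coefficients as $f$. Since $\cF(L^2)$ is open, it contains $f_1+\Pi(f-f_1)$ for large $N$. This
function differs from $f$ in finitely many norming constants, and \eqref{flow} corrects them one at
a time.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (i)]
By Theorem \ref{smooth} and Lemmas \ref{reg} and \ref{bij}, $\cF:X\to U\cap X$ is a real-analytic
bijection. Its inverse is real-analytic by Theorem \ref{local}. Hence
$\cF^{-1}-I=-(\cF-I)\circ\cF^{-1}$ is real-analytic with values in $Y$. If $Y\subset Z\subset X$,
it follows that $\cF$ and $\cF^{-1}$ both act real-analytically in $Z$.
\end{proof}

We turn to the classes $C\{M\}$. For $L\ge1$ and $0<r\le1$ put
$$
[u]=\sum_{j=1}^L\frac{r^j}{M_j}\|u^{(j)}\|_\iy,\qquad |u|=\|u\|_\iy+[u].
$$
Since $m_im_j\le m_{i+j}$, we have
$$
|u_1u_2|\le|u_1||u_2|,\qquad [u_1u_2]\le[u_1]|u_2|+|u_1|[u_2],\qquad [u]\le r|u'| .
$$
A smooth $u$ lies in $C\{M\}$ if and only if $\sup_L[u]$ is finite for some $r$. In that case
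$\sup_L[u]=O(r)$ as $r\to0$.

\begin{lemma}\label{close}
Let $u_1,u_2\in C^\iy[0,1]$. Suppose there are $C$ and $r_0>0$ such that, for all $L$ and all
$r\le r_0$,
\begin{equation}\label{cl}
[u_1]\le1\quad\Longrightarrow\quad[u_1-u_2]\le\tfrac12[u_1]+Cr .
\end{equation}
Then $u_1\in C\{M\}$ if and only if $u_2\in C\{M\}$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. Let $u_2\in C\{M\}$. There is $r_1>0$, independent of $L$, such that
for $r\le r_1$ the bound $[u_1]\le1$ implies $[u_1]\le2[u_2]+2Cr\le\frac12$. For fixed $L$, the
quantity $[u_1]$ is continuous in $r$ and tends to $0$ with $r$. So $[u_1]\le\frac12$ at $r=r_1$
for every $L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (ii)]
By (i), $\s$ is smooth if and only if $f=\cF(\s)$ is. In that case $\t$ and $g$ are smooth too. It
suffices to verify \eqref{cl} for the pairs $(\t,\s)$, $(\t,g)$ and $(g,f)$. Below, constants may
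depend on $\s$, but not on $L$ or $r$.

{\it The pair $(\t,\s)$.} By \eqref{miura}, $[\t-\s]\le r|\t^2-c|\le Cr$.

{\it The pair $(\t,g)$.} Let $n\ge2$. In the definition of $T_n$ consider the gaps $s_0=1-t_1$,
$s_i=t_i-t_{i+1}$, $s_n=t_n$. The odd gaps add up to $x=t_1-t_2+\dots$, and the even gaps add up to
$1-x$. Rescale each group to a standard simplex. The two simplices have dimensions
$n_1=\lceil n/2\rceil-1$ and $n_2=\lfloor n/2\rfloor$, and we obtain
$$
T_n(\t,\t)(x)=x^{n_1}(1-x)^{n_2}\int\prod_{j=1}^n\t\big(x\alpha_j+(1-x)\beta_j\big)\,d\omega .
$$
Here $d\omega$ is Lebesgue measure on the product of the simplices, of mass $1/(n_1!\,n_2!)$. The
numbers $\alpha_j,\beta_j\in[0,1]$ are the sums of the rescaled odd and even gaps with indices
$\ge j$. Almost everywhere, $\beta_j<1$ for all $j$, $\alpha_j<1$ for $j\ge2$, and $\beta_1>0$.
Hence $|\alpha_j-\beta_j|<1$ almost everywhere.

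For every integer $K$,
$$
\big[\t(x\alpha_j+(1-x)\beta_j)\big]\le C_Kr+|\alpha_j-\beta_j|^K[\t].
$$
If $[\t]\le1$, each of the $2n-1$ factors in $T_n$ has norm $|\cdot|$ at most $B=\|\t\|_\iy+2$.
Therefore
$$
[g-\t]\le C_K'r+[\t]\sum_{n\ge2}B^{2n-2}\int\sum_{j=1}^n|\alpha_j-\beta_j|^K\,d\omega .
$$
By dominated convergence, the last series is less than $\frac12$ for large $K$.

{\it The pair $(g,f)$.} Given $\delta>0$, take $N$ in \eqref{series} so large that $H_j=\Pi h_j$
satisfy $\|H_j\|_1\le\delta$. If $[g]\le1$, then $|H_j|\le C$ and $[H_j]\le C_0[g]+Cr$. The
constant $C_0$ is absolute, since $H_j-h_j$ is a trigonometric polynomial and contributes only to
the term $Cr$.

Differentiating \eqref{conv} gives $(u\cv H)'=u'\cv H+(u(0)+u(1))H$. Iterating this and using
$M_iM_j\le M_{i+j+1}$, we get
$$
[u\cv H]\le\|H\|_1[u]+2r|u||H| .
$$
So for small $r$ we have $|u\cv H_j|\le2\delta|u|$ and $[u\cv H_j]\le\delta[u]+Cr|u|$. By induction
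on $|m|$,
$$
[H^{\cv m}]\le(2\delta)^{|m|-1}(C_0[g]+C'r).
$$
Now \eqref{series} gives
$$
[f-g]\le Cr+C_1(C_0[g]+C'r)\sum_{|m|\ge2}10^{|m|}(2\delta)^{|m|-1}.
$$
The sum is $O(\delta)$, and $C_0$, $C_1$ do not depend on $\delta$. A small $\delta$ gives
\eqref{cl}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{range}]
Let $Z\subset L^2$, so that $s\ge0$. We place $Z$ between the spaces of an admissible pair.
\begin{itemize}
\item If $s>0$, choose $t\ne\frac12$ with $t<s<t^*$. Then
$\La^{t^*}_p\subset Z\subset\La^t_p\cap L^2$.
\item If $s=0$ and $p<\iy$, then
$A+W^{1,1}\subset B^0_{\iy,1}+B^{1/p}_{p,\iy}\subset B^0_{p,1}\subset Z\subset L^2$.
\item If $Z=B^0_{\iy,r}$, then lacunary series show that $r\le2$. So
$A\subset Z\subset B^0_{4,2}\subset L^4$.
\end{itemize}
In each case Theorem \ref{main} (i) applies.

For the second claim we use a polarization argument, in the spirit of \cite{MV}. Suppose that
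$\l_0(\s)\ge-C$ for all smooth $\s$ with $\|\s\|_Z\le\delta$. Applying this to $\pm\s$ gives
$|\int_0^1\s(y^2)'|\le C'\|y'\|_2^2$ whenever $y(0)=0$. By polarization,
$$
\Big|\int_0^1\s\,(y_1y_2)'\Big|\le C'\|y_1'\|_2\|y_2'\|_2 .
$$
Take $y_1=x$ and $y_2=x^{-1}\int_0^xu$, where $u=\s1_{(1/2,1)}$. Then $\|u\|_2^2\le C''\|u\|_2$.
The same argument applies to $R\s$. Hence $\|\s\|_2\le C\|\s\|_Z$ for all smooth $\s$. Every
element of $Z$ is a distributional limit of smooth functions bounded in $Z$, so $Z\subset L^2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{stab}]
A locally Lipschitz map is Lipschitz on compact sets. So $\cF-I$ and $\cF^{-1}-I$ are Lipschitz
from $X$ to $Y$ on $\overline E$ and $\cF(\overline E)$ respectively. Both inequalities follow,
since $Y\subset Z\subset X$. For the last claim, note that the closure in $X$ of the given set of
data is compact and lies in $U$.
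\end{proof}

\no{\it Remark.} Suppose that $\cF^{-1}-I$ is analytic near $0$ from $\La^s_p\cap L^2$ to
$\La^{s'}_p$, and let $k=k_n\to\iy$. By \eqref{bio}, its linear part sends $\sin2kx$ to
$k^{-1}\cos2kx$, so $s'\le s+1$. By \eqref{flow} with $\s=0$, its quadratic part sends $-2\cos2kx$
to
$$
(1-2x)\cos2kx-2(1-x)-k^{-1}(1-\cos2kx)\sin2kx .
$$
This function has norm of order $k^{s'}$ in $\La^{s'}_p$, so $s'\le2s$. Thus $s^*$ is optimal.

\section{Appendix. The case of Dirichlet boundary conditions}

Now let $\l_n$, $n\ge1$, be the zeros of $\vp(1,\cdot)$, and let $\nu_n=\log[(-1)^nw(\l_n)]$. These
data do not change when a constant is added to $\s$. Define $f=\cF_D(\s)$ by
$\int_0^1f=\int_0^1\s$ and
$$
\l_n=\pi^2n^2-2\pi n\int_0^1f\sin2\pi nx\,dx,\qquad \nu_n=-\int_0^1f\cos2\pi nx\,dx .
$$
Let $U_D$ be the set of $f\in L^2$ for which these $\l_n$ strictly increase.

\begin{theorem}
Theorem \ref{main} (i), (ii), the first claim of Corollary \ref{range}, and Corollary \ref{stab}
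hold with $\cF_D$, $U_D$ in place of $\cF$, $U$.
\end{theorem}

\begin{proof}
We keep the same $c$, $\t$, $g$, so Lemmas \ref{dirac}, \ref{str}, \ref{vlem} and \ref{Vlem} (i)
are unchanged. Replace $k_n$ by $\pi n$ and change the sign of the second integral in \eqref{conv}.
Then $u\cv h=RT_2(Ru,h)+T_2(u,Rh)$ and $(u\cv H)'=u'\cv H+(u(0)-u(1))H$, and all estimates for
$\cv$ remain valid.

In the proof of Theorem \ref{smooth} take $h_2=R(e^{-2izx}g)$ and $h_5=2ix$. By \eqref{rep}, at
$k=\pi n+z$ we have $2ik\vp(1,k^2-c)=(-1)^nD$ with the same $D$. The zeros are counted by
comparison with $\sin k$ on the circles $|k|=\pi(N+\frac12)$. At $z=\rho_n$ we get
$e^{\nu_n}=e^{-i\rho_n}(1-\z_1)$. So \eqref{Psi} holds without the term $\log(1+z\z_5)$, and
\eqref{series} holds with $-cx$ in place of $c/2$.

Identity \eqref{shift} is replaced by $\cF_D(\s+a+tx)=\cF_D(\s)+a+tx$. Accordingly, $\cP$ is now
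spanned by $x$ and the $1$-periodic trigonometric polynomials. The facts quoted from \cite{CK} have
the following counterparts for $q\in L^2$ in \cite[Chapters 3 and 5]{PT}:
\begin{itemize}
\item the data $\{\l_n\}$, $\{\nu_n\}$ determine $q$;
\item the variations $2(\p_n^2)'$ and $-2\omega_n'$ of $q$, built from the Dirichlet
eigenfunctions, are dual to $\nu_n$ and $\l_n$;
\item passing to $q-2(\log\eta)''$ adds $t$ to $\nu_n$ and preserves the other data.
\end{itemize}
So \eqref{bio} and \eqref{flow} hold with the additive constants chosen to preserve $\int_0^1\s$.
In Lemma \ref{bij} we prescribe the Dirichlet sequence and choose an interlacing mixed one. With
these changes, the proofs of Sect.~3 and~4 apply as written.
\end{proof}

\end{document}
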